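# A trace argument for local CR-equivalences of real form orbits in compact Hermitian symmetric spaces

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $Z$ be a Hermitian symmetric space of compact type and $S\subset Z$ an orbit of a real form $G$ of $\operatorname{Aut}(Z)^0$. One would like to know whether every real-analytic CR-equivalence between domains of $S$ comes from an automorphism of $Z$. For nondegenerate hyperquadrics in $\mathbb P_n$, $n\ge2$, this is a theorem of Tanaka [16], compare also [1]. The first Levi degenerate case is the light cone tube
$$M=\{x+iy\in\mathbb C^3: x_3^2=x_1^2+x_2^2,\ x_3>0\},$$
an open piece of an orbit in the three-dimensional quadric.

Kaup and Zaitsev [10] settled this case and many others by two theorems, which together form their main result. Their Theorem 4.5 gives the extension whenever the Lie algebra $\mathfrak{hol}(S,a)$ of germs of infinitesimal CR-transformations has finite dimension. Their Theorem 4.7 treats irreducible $Z$ and real forms of tube type: an orbit that is neither open nor totally real is minimal and 2-nondegenerate, and its algebra $\mathfrak{hol}(S,a)$ has finite dimension. We give a short proof of both, see Theorems 4.2 and 4.3.

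The proof in [10] has three main steps. First, 2-nondegeneracy is computed with Jordan algebras and their classification, and minimality is quoted from earlier work. Second, the finiteness theorem for minimal holomorphically nondegenerate manifolds [2, §12.5] gives $\dim\mathfrak{hol}(S,a)<\infty$. Third, Weyl's theorem and a nonresonance argument identify $\mathfrak{hol}(S,a)$ with the Lie algebra $\mathfrak g$ of $G$. Fels [4] replaced the first step by Lie theory and extended it to flag manifolds with $b_2=1$. An algebraic counterpart of the second step, resting on Tanaka's finiteness criterion, is given in [14]. Certain classes of orbits have also been treated by Tanaka prolongation [6] and by continuation along chains of cycles [8].

Our main simplification is that the second step, the deepest one, can be omitted. The Euler field $\delta$ at $a$ can be chosen to commute with its conjugate $\varepsilon$. Consider the complexification of $\mathfrak{hol}(S,a)$ modulo that of $\mathfrak g$, and let $d(j,k)$ be the multiplicity there of the joint eigenvalue $(j,k)$ of $\delta$ and $\varepsilon$. Conjugation gives $d(j,k)=d(k,j)$. A trace shows that for fixed $j$ the mean value of $k$ is $cj$, with a constant $c<1$. These two facts leave room only for $j=k=0$, and $\mathfrak{hol}(S,a)=\mathfrak g$ follows (Proposition 3.3). So the extension theorem needs no finiteness theorem, prolongation or classification, and not even minimality or 2-nondegeneracy. The last two properties are read off afterwards from the same two vector fields.

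The use of the Euler field and the reduction to $\mathfrak{hol}(S,a)=\mathfrak g$ are due to [10], where the trace of $\operatorname{ad}\delta$ also occurs, for another purpose. The bigrading of the complexification of $\mathfrak g$ rests on Wolf's work [17] and is familiar, compare [11], [6]. Extending a map by way of isotropy subalgebras is the method of [9]. The criteria in the Appendix are known from [15], [4], and we claim no novelty for the conclusions of Section 5, compare [4]. What we believe to be new is the proof of Proposition 3.3.

## 2. Preliminaries

Let $S$ be a generic real-analytic submanifold of a complex manifold $Z$, with holomorphic tangent spaces $H_aS=T_aS\cap iT_aS$. Germs of real-analytic CR-functions on $S$ extend uniquely to holomorphic germs on $Z$ [2, 1.7.13]. Hence real-analytic CR-equivalences between such manifolds extend locally to biholomorphic maps. Likewise, $\mathfrak{hol}(S,a)$ is the real Lie algebra of germs at $a$ of holomorphic vector fields $\xi$ with $\xi_z\in T_zS$ for all $z\in S$ near $a$ [2, 12.4.22]. We write $\operatorname{Aut}(S)$ and $\operatorname{Aut}(S,a)$ for the groups of real-analytic CR-automorphisms of $S$ and of the germ $(S,a)$. Minimality and $k$-nondegeneracy are recalled in the Appendix.

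From now on $Z$ is a Hermitian symmetric space of compact type and dimension $n\ge1$. Put $L:=\operatorname{Aut}(Z)^0$. Its Lie algebra $\mathfrak l$ consists of all holomorphic vector fields on $Z$. We use three classical facts, see [7, Ch. VIII], [13].

**(A)** $L$ is complex semisimple and transitive on $Z$. The isotropy subalgebras $\mathfrak l_z=\{\xi\in\mathfrak l:\xi_z=0\}$ are parabolic. The map $z\mapsto\mathfrak l_z$ is biholomorphic from $Z$ onto an $L$-conjugacy class of subalgebras, viewed in a Grassmannian of $\mathfrak l$.

**(B)** Every $a\in Z$ is the origin of a chart $E=\mathbb C^n\subset Z$ in which $\mathfrak l=\mathfrak l^{-1}\oplus\mathfrak l^0\oplus\mathfrak l^1$, where the fields in $\mathfrak l^j$ have homogeneous coefficients of degree $j+1$. The space $\mathfrak l^{-1}\cong E$ consists of all constant fields, and $\mathfrak l^0\subset\mathfrak{gl}(E)$ contains the Euler field $\delta=\sum z_\nu\,\partial/\partial z_\nu$.

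**(C)** If $Z$ is irreducible, then $\mathfrak l^0$ acts irreducibly on $E$. In particular it is reductive with scalar center, so $\mathfrak l^0=\mathbb C\delta\oplus[\mathfrak l^0,\mathfrak l^0]$.

Note that a germ $\xi$ at $0$ satisfies $[\delta,\xi]=j\xi$ exactly when its coefficients are homogeneous of degree $j+1$. We put $\mathfrak l^j:=0$ for $|j|>1$.

Let $G$ be a real form of $L$, that is, a closed connected subgroup whose Lie algebra satisfies $\mathfrak l=\mathfrak g\oplus i\mathfrak g$. Let $\sigma$ be the conjugation of $\mathfrak l$ that fixes $\mathfrak g$. Fix $a\in Z$ and put $S:=G(a)$ and $\mathfrak q:=\mathfrak l_a$. The orbit $S$ is a locally closed generic real-analytic submanifold of $Z$. We need one more standard fact, a consequence of Bruhat's lemma [17, §2].

**(D)** $\mathfrak q$ contains a $\sigma$-invariant Cartan subalgebra $\mathfrak t$ of $\mathfrak l$.

The semisimple element $\delta$ lies in some Cartan subalgebra of $\mathfrak l$, which is then contained in $\mathfrak l^0\subset\mathfrak q$. All Cartan subalgebras of $\mathfrak q$ are conjugate under the isotropy group of $a$ in $L$. So we may choose the chart in (B) such that $\delta\in\mathfrak t\subset\mathfrak l^0$. Then $\varepsilon:=\sigma\delta$ is in $\mathfrak l^0$ too, and $\operatorname{ad}\varepsilon=\sigma\circ\operatorname{ad}\delta\circ\sigma$ is diagonalizable on $\mathfrak l$ with eigenvalues in $\{-1,0,1\}$. After a linear change of coordinates,
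$$\varepsilon=\sum_\nu m_\nu z_\nu\,\partial/\partial z_\nu,\qquad m_\nu\in\{-1,0,1\}.\tag{2.1}$$
We always use such coordinates.

Let $\mathfrak l^{j,k}$ be the $k$-eigenspace of $\operatorname{ad}\varepsilon$ in $\mathfrak l^j$, and let $E_k\subset E$ correspond to $\mathfrak l^{-1,k}$. Thus $E_k$ is spanned by the coordinate axes with $m_\nu=-k$. We have
$$\sigma\mathfrak l^{j,k}=\mathfrak l^{k,j},\qquad \mathfrak q=\bigoplus_{j\ge0}\mathfrak l^{j,k},\qquad\sigma\mathfrak q=\bigoplus_{k\ge0}\mathfrak l^{j,k}.$$
A vector $v$ lies in $H_aS$ if and only if $v=\alpha_a=i\beta_a$ for some $\alpha,\beta\in\mathfrak g$. This says that $2v$ is the value at $a$ of a field $\alpha+i\beta\in\sigma\mathfrak q$. Hence $H_aS=E_0\oplus E_1$, and
$$\begin{aligned}S\text{ is open}&\iff E_{-1}=0,\\ S\text{ is totally real}&\iff\sigma\mathfrak q=\mathfrak q\iff m_1=\dots=m_n=1.\end{aligned}\tag{2.2}$$

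## 3. Infinitesimal CR-transformations of orbits

Inside the Lie algebra of all germs of holomorphic vector fields at $a=0$, put
$$\mathfrak h:=\mathfrak{hol}(S,a),\qquad\mathfrak m:=\mathfrak h+i\mathfrak h,\qquad\mathfrak n:=\mathfrak h\cap i\mathfrak h.$$
Then $\mathfrak g\subset\mathfrak h$ and $\mathfrak l\subset\mathfrak m$, and $\mathfrak n$ is an ideal of the complex Lie algebra $\mathfrak m$.

**3.1 Lemma.** *If $\mathfrak n=0$ and $[\delta,\mathfrak m]\subset\mathfrak l$, then $\mathfrak h=\mathfrak g$.*

*Proof.* A germ that commutes with $\delta$ and with $\mathfrak l^{-1}$ is both linear and constant, hence zero. The kernel of the representation of $\mathfrak l$ on $\mathfrak m/\mathfrak l$ is an ideal containing $\delta$, and therefore $\mathfrak l^{-1}$. The complementary ideal commutes with both, so it vanishes. Thus $[\mathfrak l,\mathfrak m]\subset\mathfrak l$.

Every derivation of $\mathfrak l$ is inner. So for each $\xi\in\mathfrak m$ there is $\eta\in\mathfrak l$ such that $\xi-\eta$ commutes with $\mathfrak l$, and then $\xi=\eta$. Hence $\mathfrak h\oplus i\mathfrak h=\mathfrak g\oplus i\mathfrak g$, which gives $\mathfrak h=\mathfrak g$. ∎

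**3.2 Proposition.** *If $\dim\mathfrak{hol}(S,a)<\infty$, then $\mathfrak{hol}(S,a)=\mathfrak g$.*

*Proof.* The space $\mathfrak n$ consists of the germs whose values along $S$ lie in $HS$. It is therefore closed under multiplication by holomorphic functions. Having finite dimension, it is zero.

For large $N$, the space $\mathfrak m$ embeds into the space of $N$-jets at $0$. So $\operatorname{ad}\delta$ is diagonalizable on $\mathfrak m$ with integer eigenvalues $\ge-1$. Since $\mathfrak l$ contains all constant fields, the eigenvalues on $\mathfrak m/\mathfrak l$ are $\ge0$. Their sum is zero because $\delta\in[\mathfrak l,\mathfrak l]$. Hence $[\delta,\mathfrak m]\subset\mathfrak l$, and Lemma 3.1 applies. ∎

Without the finiteness assumption we take traces in each degree separately.

**3.3 Proposition.** *If $Z$ is irreducible and $S$ is neither open nor totally real, then $\mathfrak{hol}(S,a)=\mathfrak g$.*

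*Proof. Step 1: $\mathfrak n=0$.* The values at $0$ of the fields in $\mathfrak n$ form an $\mathfrak l^0$-invariant subspace of $H_aS\ne E$. By (C) they all vanish. Since $[\mathfrak l^{-1},\mathfrak n]\subset\mathfrak n$, so do all their derivatives at $0$. Thus $\mathfrak n=0$, and $\sigma$ extends to the conjugation of $\mathfrak m=\mathfrak h\oplus i\mathfrak h$ that fixes $\mathfrak h$.

*Step 2: $\mathfrak m$ contains the homogeneous parts of its elements.* Let $\rho(z,\bar z)=0$ be a system of real defining equations for $S$ near $0$. Let $\Sigma=\{\rho(z,w)=0\}\subset\mathbb C^n\times\mathbb C^n$ be the complexification of $S$. For $\eta=f(z)\,\partial/\partial z$ write $\bar\eta:=\overline{f(\bar w)}\,\partial/\partial w$. Any two germs can be written as $\xi=\alpha+i\beta$ and $\eta=\alpha-i\beta$, and then $\xi+\bar\eta=(\alpha+\bar\alpha)+i(\beta+\bar\beta)$. Apply this field to $\rho$ and separate real and imaginary parts along $S$. The result vanishes there exactly when $\alpha,\beta\in\mathfrak h$. Therefore
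$$\xi+\bar\eta\text{ is tangent to }\Sigma\iff\xi\in\mathfrak m\text{ and }\eta=\sigma\xi.\tag{3.4}$$

In particular, $\delta+\bar\varepsilon$ is tangent to the complex manifold $\Sigma$. So the rotations
$$r_t(z,w)=(e^{it}z,\ e^{im_1t}w_1,\dots,e^{im_nt}w_n)$$
preserve the intersection of $\Sigma$ with every small ball about $0$. For $\xi\in\mathfrak m$ and $j\in\mathbb Z$, the field
$$\frac1{2\pi}\int_0^{2\pi}e^{-ijt}\,r_t^*\big(\xi+\overline{\sigma\xi}\,\big)\,dt$$
is thus tangent to $\Sigma$. It has the form $\xi^j+\bar\eta$, where $\xi^j$ is the part of $\xi$ of degree $j+1$. By (3.4), $\xi^j\in\mathfrak m$.

*Step 3: The trace argument.* Let $\mathfrak m^j$ be the $j$-eigenspace of $\operatorname{ad}\delta$ in $\mathfrak m$. It is an $\mathfrak l^0$-module, of finite dimension because it consists of polynomial fields of degree $j+1$. By (2.1) it is the direct sum of the eigenspaces $\mathfrak m^{j,k}$, $k\in\mathbb Z$, of $\operatorname{ad}\varepsilon$. Put
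$$d(j,k):=\dim\mathfrak m^{j,k}/\mathfrak l^{j,k}.$$
Then $d(j,k)=0$ for $j<0$ by (B), and $d(j,k)=d(k,j)$ because $\sigma$ interchanges $\delta$ and $\varepsilon$.

By (C) we have $\varepsilon-c\delta\in[\mathfrak l^0,\mathfrak l^0]$ for some constant $c$. This element has trace zero on every finite-dimensional $\mathfrak l^0$-module. On $E$ this gives $c=(m_1+\dots+m_n)/n$, so $c<1$ by (2.2). On $\mathfrak m^j/\mathfrak l^j$ it gives
$$\sum_k(k-cj)\,d(j,k)=0\qquad\text{for every }j.\tag{3.5}$$

Suppose that the set $P:=\{(j,k)\ne(0,0):d(j,k)\ne0\}$ is not empty, and let $j\ge0$ be the least first coordinate occurring in $P$. By symmetry, every pair $(j,k)\in P$ has $k\ge j$, and hence
$$k-cj=(k-j)+(1-c)j>0.$$
The pair $(0,0)$ contributes nothing to (3.5), so the sum is positive, a contradiction.

Thus $\mathfrak m^j=\mathfrak l^j$ for all $j\ne0$. By Step 2, $\mathfrak m=\mathfrak l^{-1}\oplus\mathfrak m^0\oplus\mathfrak l^1$. Hence $[\delta,\mathfrak m]\subset\mathfrak l$, and Lemma 3.1 applies. ∎

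**3.6 Example.** In a suitable chart the light cone tube has the local equation
$$(z_1+\bar z_1)(1-z_3\bar z_3)=2z_2\bar z_2+z_2^2\bar z_3+\bar z_2^2z_3,$$
compare [5]. This equation is homogeneous if $z$ is given the weights $(1,1,1)$ and $\bar z$ the weights $(1,0,-1)$. By (3.4), $\varepsilon=z_1\,\partial/\partial z_1-z_3\,\partial/\partial z_3$, so here $c=0$.

## 4. Extension of CR-equivalences

**4.1 Definition.** Following [10], we write $(S,Z)\in\mathfrak C$ if $S$ is an orbit of a real form of $\operatorname{Aut}(Z)^0$ and $\dim\mathfrak{hol}(S,a)<\infty$ for one, and hence every, $a\in S$. Here $Z$ may be reducible.

The next statement is Theorem 4.5 of [10].

**4.2 Theorem.** *Let $(S,Z),(S',Z')\in\mathfrak C$. Every real-analytic CR-equivalence $\varphi$ from a domain $U\subset S$ onto a domain $U'\subset S'$ is the restriction of exactly one biholomorphic map $\Phi:Z\to Z'$, and $\Phi(S)=S'$. Consequently, for every $a\in S$ the restriction maps*
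$$\{g\in\operatorname{Aut}(Z):g(S)=S\}\to\operatorname{Aut}(S),\qquad\{g\in\operatorname{Aut}(S):g(a)=a\}\to\operatorname{Aut}(S,a)$$
*are isomorphisms. Two elements of $\operatorname{Aut}(S,a)$ with the same 2-jet at $a$ are equal.*

*Proof.* Extend $\varphi$ biholomorphically to a neighbourhood of a point $a\in U$. By Proposition 3.2, $\varphi_*$ maps $\mathfrak g$ onto $\mathfrak g'$. So it defines an isomorphism $\psi:\mathfrak l\to\mathfrak l'$ with $\psi(\mathfrak l_z)=\mathfrak l'_{\varphi(z)}$ for $z$ near $a$.

An isomorphism carries conjugacy classes onto conjugacy classes. By (A), the formula $\mathfrak l'_{\Phi(z)}=\psi(\mathfrak l_z)$ therefore defines a biholomorphic map $\Phi:Z\to Z'$. It agrees with $\varphi$ near $a$, hence on $U$ by analyticity. By construction $\Phi\circ\exp\xi=\exp\psi(\xi)\circ\Phi$ for all $\xi\in\mathfrak l$. Since $\psi(\mathfrak g)=\mathfrak g'$ and real forms are connected, $\Phi(S)=S'$. The extension is unique because $U$ is generic, and the two isomorphisms follow.

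Finally, let $g\in\operatorname{Aut}(S,a)$ have the 2-jet of the identity. Since $T_aS$ spans $E$ over $\mathbb C$, its extension satisfies $g(z)=z+O(|z|^3)$. Then $g^*\delta-\delta\in\mathfrak l$ is $O(|z|^3)$, and so vanishes by (B). A germ that preserves the Euler field is linear, hence $g=\mathrm{id}$. ∎

The following statement contains Theorem 4.7 of [10].

**4.3 Theorem.** *Let $Z$ be irreducible, $G$ a real form of $\operatorname{Aut}(Z)^0$, and $S$ a $G$-orbit that is neither open nor totally real. Then:*

(i) *$(S,Z)\in\mathfrak C$.*

(ii) *$S$ is minimal, and it is 1-nondegenerate or 2-nondegenerate.*

(iii) *If some open $G$-orbit is biholomorphic to a bounded symmetric domain of tube type, then $S$ is 2-nondegenerate.*

Part (i) is immediate from Proposition 3.3, so the extension property of these orbits is already proved. Parts (ii) and (iii) are proved in the next section.

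## 5. Minimality and nondegeneracy

Let $Z$, $G$, $S$ be as in Theorem 4.3. The algebra $\mathfrak q$ acts on $\mathfrak l/\mathfrak q\cong E$ and on the dual space $\mathfrak q^\perp\cong E^*$, where $\perp$ denotes the annihilator in $\mathfrak l^*$. Here $\mathfrak l^1$ acts trivially, and $\mathfrak l^0$ acts irreducibly by (C). Define subspaces of $\mathfrak q^\perp$ by
$$A^0:=(\mathfrak q+\sigma\mathfrak q)^\perp,\qquad A^{k+1}:=A^k+\mathfrak q\cdot A^k.\tag{5.1}$$
By Lemma 6.1, $S$ is minimal if $\mathfrak q+\sigma\mathfrak q$ generates $\mathfrak l$, and the order of nondegeneracy is the least $k$ with $A^k=\mathfrak q^\perp$.

**5.2 Lemma.** *$S$ is minimal. It is 1-nondegenerate if $E_1=0$ and 2-nondegenerate otherwise.*

*Proof.* Since $\mathfrak l/\mathfrak q$ is irreducible, $\mathfrak q$ is a maximal subalgebra. By (2.2), $\sigma\mathfrak q\not\subset\mathfrak q$. So $\mathfrak q+\sigma\mathfrak q$ generates $\mathfrak l$.

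Let $E^*=F_{-1}\oplus F_0\oplus F_1$ be dual to $E=E_{-1}\oplus E_0\oplus E_1$. Then $\mathfrak l^{0,s}\cdot F_k\subset F_{k-s}$. The space $A^0=F_{-1}$ is neither $0$ nor $E^*$ by (2.2), and it is invariant under $\mathfrak l^{0,0}\oplus\mathfrak l^{0,1}$. Irreducibility and the Poincaré–Birkhoff–Witt theorem give
$$E^*=\sum_{s\ge0}(\mathfrak l^{0,-1})^s\cdot F_{-1}.$$
The $s$-th summand lies in $F_{s-1}$ and so equals it. Hence $A^1=F_{-1}\oplus F_0$ and $A^2=E^*$. ∎

**5.3 Lemma.** *If $G$ has a totally real orbit in $Z$, then $E_1\ne0$.*

*Proof.* By (2.2), $\sigma$ fixes one member of the conjugacy class of $\mathfrak q$. So it preserves this class, and $\sigma\mathfrak q$ is conjugate to $\mathfrak q$.

Suppose $E_1=0$. Then $\mathfrak l^{-1,1}=\mathfrak l^{1,-1}=0$, so $\mathfrak q\cap\sigma\mathfrak q=\bigoplus_{j+k\ge0}\mathfrak l^{j,k}$. This is the sum of the eigenspaces of $\operatorname{ad}(\delta+\varepsilon)$ with nonnegative eigenvalue, and therefore contains a Borel subalgebra. Conjugate parabolic subalgebras with a common Borel subalgebra are equal [3, 11.17]. Thus $\sigma\mathfrak q=\mathfrak q$, although $S$ is not totally real. This contradicts (2.2). ∎

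**Proof of Theorem 4.3.** Part (ii) is Lemma 5.2. For (iii), let $D$ be the given open orbit. We use the classical fact that the Shilov boundary of a bounded symmetric domain $D$ of tube type is a totally real $\operatorname{Aut}(D)^0$-orbit in the compact dual of $D$, see [12], [13]. By Lemmas 5.2 and 5.3, it only remains to check that $G=\operatorname{Aut}(D)^0$ and that $Z$ is the compact dual.

Take coordinates (2.1) at a point $b\in D$. The flow of $\delta+\varepsilon\in\mathfrak g$ fixes $b$ and preserves the Bergman metric of $D$. This forces $m_\nu=-1$ for all $\nu$, that is, $i\delta\in\mathfrak g$. So $G$ contains the symmetry $\exp(\pi i\delta)$ of $D$ at every point $b$. These symmetries generate $\operatorname{Aut}(D)^0$, whence $G=\operatorname{Aut}(D)^0$. Now $\mathfrak l$ is the complexified Lie algebra of $\operatorname{Aut}(D)$, and by (A) the space $Z$ is the conjugacy class of $\mathfrak l_b$. This is the compact dual of $D$. ∎

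## 6. Appendix: Criteria in terms of Lie algebras

A CR-manifold $S$ is *minimal* if its only submanifolds $N$ with $H_zS\subset T_zN$ for all $z\in N$ are the open ones.

Let $H^{0,1}S\subset\mathbb CHS\subset\mathbb CTS$ be the usual complexified bundles. Let $\mathcal A^0$ be the module, over the smooth functions, of 1-forms that vanish on $\mathbb CHS$. Let $\mathcal A^{k+1}$ be generated by $\mathcal A^k$ and the Lie derivatives $L_X\omega$, where $\omega\in\mathcal A^k$ and $X$ is a section of $H^{0,1}S$. All these forms vanish on $H^{0,1}S$. One calls $S$ *$k$-nondegenerate* at $a$ if $k$ is the least integer for which the values of $\mathcal A^k$ at $a$ fill the annihilator of $H^{0,1}_aS$ [2, §11.1]. On an orbit this does not depend on $a$.

The following criteria are known, compare [4], [15]. We include a proof for completeness.

**6.1 Lemma.** *Let $S=G(a)$ be a real form orbit, and define $A^k$ by (5.1).*

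(i) *If $\mathfrak q+\sigma\mathfrak q$ generates $\mathfrak l$, then $S$ is minimal.*

(ii) *$S$ is $k$-nondegenerate if and only if $k$ is the least integer with $A^k=\mathfrak q^\perp$.*

*Proof.* Let $\pi:G\to S$ be the submersion $g\mapsto g(a)$. Identify $\mathfrak l$ and $\mathfrak l^*$ with the complex left invariant vector fields and 1-forms on $G$. At the identity, $d\pi$ sends $\xi\in\mathfrak l$, up to sign, to the vector with $(1,0)$-part $\xi_a$ and $(0,1)$-part $\overline{(\sigma\xi)_a}$. So the preimages of $H^{0,1}S$ and $\mathbb CHS$ under $d\pi$ are the left invariant bundles spanned by $\mathfrak q$ and $\mathfrak q+\sigma\mathfrak q$.

(i) Let $N$ be as in the definition of minimality. The fields in $\mathfrak l$ that are tangent to $\pi^{-1}(N)$ form a subalgebra containing $\mathfrak q+\sigma\mathfrak q$. This subalgebra is $\mathfrak l$, so $\pi^{-1}(N)$ and $N$ are open.

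(ii) Apply the recursion defining $\mathcal A^k$ to the two bundles on $G$. Whenever $\omega(X)=0$,
$$L_{fX}(h\omega)=fh\,L_X\omega+f(Xh)\,\omega.$$
So at each step $X$ and $\omega$ need only run through local generators. Using $\pi$-projectable fields and pulled back forms, we find that the $k$-th module is generated by $\pi^*\mathcal A^k$. Using left invariant fields and forms, we find that it is generated by $A^k$. Hence $\pi^*$ identifies the space of values of $\mathcal A^k$ at $a$ with $A^k$. It also identifies the annihilator of $H_a^{0,1}S$ with $\mathfrak q^\perp$, and (ii) follows. ∎

## References

1. Alexander, H.: Holomorphic mappings from the ball and polydisc. Math. Ann. **209**, 249–256 (1974).
2. Baouendi, M.S., Ebenfelt, P., Rothschild, L.P.: *Real Submanifolds in Complex Space and Their Mappings.* Princeton Univ. Press 1999.
3. Borel, A.: *Linear Algebraic Groups.* Second edition, Springer 1991.
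4. Fels, G.: Locally homogeneous finitely nondegenerate CR-manifolds. Math. Res. Lett. **14** (2007). arXiv:math/0606032.
5. Fels, G., Kaup, W.: CR-manifolds of dimension 5: A Lie algebra approach. J. Reine Angew. Math. **604**, 47–71 (2007).
6. Gregorovič, J.: On equivalence problem for 2-nondegenerate CR geometries with simple models. arXiv:1906.00848.
7. Helgason, S.: *Differential Geometry, Lie Groups, and Symmetric Spaces.* Academic Press 1978.
8. Hong, J., Ng, S.-C.: Local holomorphic mappings respecting homogeneous subspaces on rational homogeneous spaces. arXiv:1901.03469.
9. Isaev, A., Kaup, W.: Regularization of local CR-automorphisms of real-analytic CR-manifolds. arXiv:0906.3079.
10. Kaup, W., Zaitsev, D.: On local CR-transformations of Levi-degenerate group orbits in compact Hermitian symmetric spaces. J. Eur. Math. Soc. **8**, 465–490 (2006). Numbering as in arXiv:math/0412526.
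11. Kerr, M., Pearlstein, G.: Naive boundary strata and nilpotent orbits. arXiv:1307.7945.
12. Korányi, A., Wolf, J.A.: Realization of hermitian symmetric spaces as generalized half-planes. Ann. of Math. **81**, 265–288 (1965).
13. Loos, O.: *Bounded Symmetric Domains and Jordan Pairs.* University of California at Irvine 1977.
14. Marini, S., Medori, C., Nacinovich, M., Spiro, A.: On transitive contact and CR algebras. arXiv:1706.03512.
15. Medori, C., Nacinovich, M.: Algebras of infinitesimal CR automorphisms. J. Algebra **287**, 234–274 (2005).
16. Tanaka, N.: On the pseudo-conformal geometry of hypersurfaces of the space of $n$ complex variables. J. Math. Soc. Japan **14**, 397–429 (1962).
17. Wolf, J.A.: The action of a real semisimple group on a complex flag manifold. I: Orbit structure and holomorphic arc components. Bull. Amer. Math. Soc. **75**, 1121–1237 (1969).
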